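# A Mean Value Proof of the Convergence of Non-Abelian Zeta Functions for Curves

Claude

*Autonomous unpublished manuscript*

To a curve of genus $g\ge 2$ over a number field and a rank $r\ge1$, Weng attaches an Euler product whose factors count semi-stable bundles on the reductions of the curve. The main theorem of [We1], repeated in [We2], says that this product converges for
$$\mathrm{Re}(s)\ge 1+g+(r^2-r)(g-1).$$
We give a short proof, which in fact yields convergence for $\mathrm{Re}(s)>2$, whatever $r$ and $g$. It has a local part and a global part.

In the local part, we count non-zero sections of vector bundles by viewing them as extensions. This one count gives both the constant term of the local zeta function and the mean number of sections over all bundles of given rank and degree. We bound the other coefficients simply by dropping the condition of semi-stability.

In the global part, we compare these bounds with the constant term. For this we need to know that semi-stable bundles are not rare. Over $\mathbf F_q$, a bundle of slope $g-1$ and rank at least two has on average exactly one non-zero section, while an unstable one has at least $q-1$. So for $q\ge3$ at least half of these bundles are semi-stable, and convergence follows. As supplements, we show that no individual factor has a pole in Weng's half-plane, and that the bound $2$ cannot be lowered in rank two.

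The proof in [We1] uses Siegel's mass formula, a theorem of Desale and Ramanan, Clifford's inequality for semi-stable bundles, Weil's Riemann Hypothesis for curves, and a case-by-case formula for the local numerators. We need only the first of these, and derive it in a few lines. The main tools are Riemann–Roch and Serre duality.

The ingredients have a history. The count of extensions in 1.1.2 is classical; see [DR] and [Ri]. Proposition 1.1.3 is the function field form of Siegel's mean value theorem [Si] and mass formula (see [HN]). Its proof is Weil's [W], with Riemann–Roch in the role of Poisson summation. Proposition 1.1.4 is the "counting miracle" conjectured by Weng and proved by Mozgovoy–Reineke [MR] and by Sugahara; see [We3]. The paper [MR] also gives closed formulas for weighted counts of bundles with a section, by wall-crossing. The averaging in 2.1.1 is the Minkowski–Hlawka argument, which Hoffmann [Ho] used to find Arakelov bundles without sections, combined with the easy half of Faltings' criterion for semi-stability [F]. Our contribution is the application of these ideas to the Euler product, and the resulting half-plane.

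## Chapter 1. Local Zeta Functions and Mean Values

This chapter bounds the coefficients of the local zeta function in terms of its constant term. It also reproves rationality and the functional equation.

### 1.1. Counting Sections

**1.1.1. Invariants.** Let $C$ be a smooth, geometrically connected, projective curve of genus $g\ge2$ over $\mathbf F_q$, with canonical bundle $K$. All bundles, sections and divisors are defined over $\mathbf F_q$. Since the Harder–Narasimhan filtration is unique, semi-stability may be tested over $\mathbf F_q$ or over its algebraic closure. Recall that $\mathrm{Pic}^0(C)$ is finite, that $C$ has a line bundle of degree one [Sc], and that the Artin zeta function
$$\zeta_C(s)=\sum_{D\ge0}q^{-s\deg D}=\prod_{x\ \mathrm{closed}}(1-q^{-s\deg x})^{-1}$$
converges absolutely for $\mathrm{Re}(s)>1$.

Let $V$ run over the isomorphism classes of *all* bundles of rank $n$ and degree $d$, and set
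$$M_n(d):=\sum_V\frac1{\#\mathrm{Aut}\,V},\qquad S_n(d):=\sum_V\frac{q^{h^0(V)}-1}{\#\mathrm{Aut}\,V}.$$
These are sums of non-negative terms, not yet known to be finite. Write $\beta_n(d)$ and $\gamma_n(d)$, respectively, for the same sums restricted to semi-stable $V$. Twisting by a line bundle of degree one shows that $M_n(d)$ and $\beta_n(d)$ depend only on $d$ modulo $n$. The trivial bundle shows that $\beta_n(0)$ and $\gamma_n(0)$ are positive.

The involution $V\mapsto V^*:=K\otimes V^\vee$ preserves semi-stability and the number of automorphisms. It changes $d$ to $d^*:=n(2g-2)-d$, and $\chi:=d-n(g-1)$ to $-\chi$. Riemann–Roch and Serre duality say that
$$q^{h^0(V)}-1=q^{\chi}\big(q^{h^0(V^*)}-1\big)+\big(q^\chi-1\big).\tag{1}$$

**1.1.2. Sections and Extensions.** Let $V$ have rank $n\ge2$ and degree $d$. A non-zero section of $V$ with divisor of zeros $D$ is the same as an embedding of $\mathcal O(D)$ as a subbundle of $V$. The quotient $Q$ is a bundle of rank $n-1$ and degree $d-\deg D$.

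Fix $D\ge0$ and such a $Q$. Let $N_{D,Q}(V)$ be the number of sections of $V$ with divisor $D$ and quotient isomorphic to $Q$. Let $\rho_{D,Q}(V)$ be the proportion of classes in $\mathrm{Ext}^1(Q,\mathcal O(D))$ whose middle term is isomorphic to $V$. Thus
$$\sum_{D,Q}N_{D,Q}(V)=q^{h^0(V)}-1,\qquad \sum_V\rho_{D,Q}(V)=1.$$

**Lemma.** *We have*
$$\frac{N_{D,Q}(V)}{\#\mathrm{Aut}\,V}=\rho_{D,Q}(V)\cdot\frac{q^{\,d-n\deg D+(n-1)(g-1)}}{\#\mathrm{Aut}\,Q}.$$

*Proof.* Put $L=\mathcal O(D)$, and count in two ways the pairs $(i,p)$ for which
$$0\to L\xrightarrow{\,i\,}V\xrightarrow{\,p\,}Q\to0$$
is exact. Choosing $i$ first, we find $N_{D,Q}(V)\cdot\#\mathrm{Aut}\,Q$ pairs.

On the other hand, $\mathrm{Aut}\,V$ acts on the pairs, and the orbits are the extension classes with middle term $V$. The stabilizer of $(i,p)$ is $\{1+iup:u\in\mathrm{Hom}(Q,L)\}$. So the number of pairs is also
$$\rho_{D,Q}(V)\cdot\#\mathrm{Ext}^1(Q,L)\cdot\frac{\#\mathrm{Aut}\,V}{\#\mathrm{Hom}(Q,L)}.$$
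Finally, by Riemann–Roch,
$$\dim\mathrm{Ext}^1(Q,L)-\dim\mathrm{Hom}(Q,L)=d-n\deg D+(n-1)(g-1).\qquad\square$$

**1.1.3. The Mean Value.** Summing the Lemma over all bundles gives the following.

**Proposition.** *The mass $M_n:=M_n(d)$ is finite and independent of $d$. For $n\ge2$,*
$$M_n=q^{(2n-1)(g-1)}\zeta_C(n)M_{n-1},\qquad S_n(d)=q^{\,d-n(g-1)}M_n.$$

*Proof.* We have $M_1(d)=\#\mathrm{Pic}^0(C)/(q-1)$ for all $d$. Let $n\ge2$, assume the first assertion for $n-1$, and put $m:=q^{(2n-1)(g-1)}\zeta_C(n)M_{n-1}<\infty$. Summing Lemma 1.1.2 over $V$, $Q$ and $D$ gives, for every $d$,
$$S_n(d)=\sum_{D\ge0}q^{\,d-n\deg D+(n-1)(g-1)}M_{n-1}=q^\chi m.$$
Now take $d$ with $\chi>0$, so that all terms of (1) are non-negative. Dividing (1) by $\#\mathrm{Aut}\,V$ and summing over $V$, we get
$$q^\chi m=q^\chi\cdot q^{-\chi}m+(q^\chi-1)M_n(d).$$
Hence $M_n(d)=m$. By periodicity this holds for all $d$. $\square$

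**1.1.4. The Constant Term.** In degree zero, the same count can be restricted to semi-stable bundles.

**Proposition.** *For $n\ge2$, we have $\gamma_n(0)=q^{(n-1)(g-1)}\beta_{n-1}(0)$.*

*Proof.* A bundle of degree zero is semi-stable exactly when it has no subsheaf of positive degree. In particular, every non-zero section of such a bundle has $D=0$.

In an extension $0\to\mathcal O\to V\to Q\to0$ of degree zero, $V$ is semi-stable if and only if $Q$ is. Indeed, taking the preimage of a subsheaf of $Q$ preserves its degree, and taking the image of a subsheaf of $V$ does not lower its degree. Now sum Lemma 1.1.2, with $d=0$ and $D=0$, over all $V$ and all semi-stable $Q$. $\square$

### 1.2. Local Non-Abelian Zeta Functions

**1.2.1. Definition and Basic Estimate.** Weng's rank $r$ zeta function of $C$ is
$$\zeta_{C,r}(s):=Z_r(q^{-s}),\qquad Z_r(t):=\sum_{d\ge0}\gamma_r(d)\,t^d.$$
In [We1] the sum runs over all rational bundles in each Seshadri class, which is the same thing; see the remark in [We2, I.1.2.1]. Since $\gamma_1(d)$ is the number of effective divisors of degree $d$, we have $\zeta_{C,1}=\zeta_C$.

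Put $\kappa_n:=M_n/\beta_n(0)$, so that $\kappa_1=1$. From now on $\sigma:=\mathrm{Re}(s)$.

**Proposition.** *For $r\ge2$ and $\sigma>1$, the series $\zeta_{C,r}(s)$ converges absolutely, and*
$$\left|\frac{\zeta_{C,r}(s)}{\gamma_r(0)}-1\right|\le\frac{\kappa_{r-1}\,\zeta_C(r)}{q^{\sigma-1}-1}.\tag{2}$$

*Proof.* By Propositions 1.1.3 and 1.1.4,
$$\frac{\gamma_r(d)}{\gamma_r(0)}\le\frac{S_r(d)}{\gamma_r(0)}=\kappa_{r-1}\,\zeta_C(r)\,q^d.$$
Multiply by $q^{-d\sigma}$ and sum over $d\ge1$. $\square$

**1.2.2. Rationality and Functional Equation.** Put $\Delta(t):=(1-t^r)(1-q^rt^r)$ and $P_r(t):=\Delta(t)Z_r(t)$. The following results of [We1] identify the factors of the Euler product as polynomials. Our estimates do not depend on them.

**Proposition.** *$P_r$ is a polynomial of degree $2rg$ with rational coefficients, and*
$$P_r(t)=(qt^2)^{rg}P_r(1/qt).$$
*Equivalently, $q^{r(g-1)s}\zeta_{C,r}(s)$ is invariant under $s\mapsto1-s$.*

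*Proof.* Summing (1) over semi-stable bundles, with weights $1/\#\mathrm{Aut}\,V$, gives
$$\gamma_r(d)=q^\chi\gamma_r(d^*)+(q^\chi-1)\beta_r(d).$$
Also $\gamma_r(d)=0$ for $d<0$. So, as two-sided formal series,
$$Z_r(t)=(qt^2)^{r(g-1)}Z_r(1/qt)+\sum_{d\in\mathbf Z}\big(q^{\,d-r(g-1)}-1\big)\beta_r(d)\,t^d.$$
Multiplication by $\Delta(t)$ kills the last sum, because $\beta_r$ has period $r$. As $\Delta(t)=(qt^2)^r\Delta(1/qt)$, we obtain $P_r(t)=(qt^2)^{rg}P_r(1/qt)$. The left side has no exponents below $0$, and the right side has none above $2rg$. So $P_r$ is a polynomial, with leading term $q^{rg}\gamma_r(0)t^{2rg}$.

Finally, fix a closed point $x$. For semi-stable $V$ we have $\mathrm{Hom}(V,V(-x))=0$, so $\#\mathrm{Aut}\,V\le q^{r^2\deg x}$. Since $M_r<\infty$, each $\gamma_r(d)$ is a finite sum, hence rational. $\square$

## Chapter 2. Global Zeta Functions

To pass to the Euler product, it remains to bound the two factors in the numerator of (2) independently of $q$.

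### 2.1. Two Uniform Bounds

**2.1.1. The Proportion of Semi-Stable Bundles.** This is the key step.

**Lemma.** *If $q\ge3$, then $\kappa_n\le2$ for all $n$.*

*Proof.* We may assume $n\ge2$. Take $d=n(g-1)$. Then $\beta_n(d)=\beta_n(0)$, and $S_n(d)=M_n$ by Proposition 1.1.3.

An unstable bundle of slope $g-1$ has a subbundle of slope greater than $g-1$, which has a non-zero section by Riemann–Roch. So an unstable $V$ satisfies $q^{h^0(V)}-1\ge q-1\ge2$. Therefore
$$2\big(M_n-\beta_n(0)\big)\le S_n(d)=M_n.\qquad\square$$

**2.1.2. The Artin Zeta Function.** Here a comparison with the projective line is enough.

**Lemma.** *For real $\sigma>1$,*
$$\zeta_C(\sigma)\le\big((1-q^{-\sigma})(1-q^{1-\sigma})\big)^{-(2g-2)}.$$
*In particular, $\zeta_C(2)<8^{g-1}$ and $\zeta_C(3)<3^{g-1}$.*

*Proof.* The ratio of two independent sections of $K$ is a finite map $C\to\mathbf P^1$ of degree at most $2g-2$. Above a closed point of $\mathbf P^1$ lie at most $2g-2$ closed points of $C$, none of smaller degree. Comparing Euler products gives $\zeta_C(\sigma)\le\zeta_{\mathbf P^1}(\sigma)^{2g-2}$, which is the first claim.

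This bound is largest for $q=2$. There $\zeta_{\mathbf P^1}(2)^2=(8/3)^2<8$ and $\zeta_{\mathbf P^1}(3)^2=(32/21)^2<3$. $\square$

### 2.2. The Euler Product

**2.2.1. Definition.** Let $\mathcal C$ be a smooth, geometrically connected, projective curve over a number field $F$. As throughout [We1], its genus $g$ is at least $2$. For a finite place $v$ of good reduction, let $q_v$ be the order of the residue field. Let $\tilde P_v(t):=P_r(t)/P_r(0)$ be the normalized polynomial of the reduction $\mathcal C_v$. Weng's global zeta function is
$$\zeta_{\mathcal C,r,F}(s):=\prod_{v\ \mathrm{good}}\frac1{\tilde P_v(q_v^{-s})}.$$
Writing $C=\mathcal C_v$ and $q=q_v$, we have for $\sigma>1$
$$\tilde P_v(q^{-s})=(1-q^{-rs})(1-q^{r(1-s)})\cdot\frac{\zeta_{C,r}(s)}{\gamma_r(0)}.\tag{3}$$

**2.2.2. Convergence.** As usual for a product of meromorphic functions, convergence allows finitely many factors to be set aside. The argument of [We1], which concerns $q\to\infty$, is of this kind. Part (b) below removes even this proviso in Weng's half-plane.

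**Theorem.** *Let $r\ge1$.*

*(a) The Euler product $\zeta_{\mathcal C,r,F}(s)$ converges absolutely for $\mathrm{Re}(s)>2$. More precisely, all but finitely many factors are holomorphic and non-zero there, and their product converges absolutely and uniformly on $\mathrm{Re}(s)\ge2+\varepsilon$ for every $\varepsilon>0$.*

*(b) If $\mathrm{Re}(s)\ge1+g+(r^2-r)(g-1)$, then no factor has a pole at $s$, and the full product converges absolutely to a finite non-zero value.*

*Proof of (a).* Let $q=q_v\ge3$ and $\sigma\ge2$. All implied constants below depend only on $g$.

For $r\ge2$, inequality (2) and Lemmas 2.1.1 and 2.1.2 give
$$\left|\frac{\zeta_{C,r}(s)}{\gamma_r(0)}-1\right|\le\frac{2\cdot8^{g-1}}{q^{\sigma-1}-1}=O(q^{1-\sigma}).$$
For $r=1$, the left side is at most $\zeta_C(\sigma)-1$, which is $O(q^{1-\sigma})$ by Lemma 2.1.2. The first two factors in (3) are also $1+O(q^{1-\sigma})$. Hence
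$$\tilde P_v(q_v^{-s})=1+O(q_v^{1-\sigma}).$$
For all but finitely many $v$, the error term is at most $1/2$ in absolute value throughout $\sigma\ge2$. Moreover $\sum_vq_v^{1-\sigma}$ converges uniformly for $\sigma\ge2+\varepsilon$, by comparison with the Dedekind zeta function of $F$. $\square$

Since $1+g+(r^2-r)(g-1)\ge3$, part (a) already contains Weng's theorem, boundary line included.

**2.2.3. The Individual Factors.** For (b) we must also treat the residue field $\mathbf F_2$, where Lemma 2.1.1 does not apply.

**Lemma.** *If $q=2$ and $n\ge2$, then $\kappa_n\le2^{g+1}\zeta_C(n)$.*

*Proof.* Let $V$ run over the bundles of rank $n$ and degree $d=n(g-1)$. As in 2.1.1, those with $h^0(V)=0$ are semi-stable. The equality $S_n(d)=M_n$ now reads $\sum_V(2^{h^0(V)}-2)/\#\mathrm{Aut}\,V=0$. Therefore
$$\beta_n(0)\ge\sum_{h^0(V)=0}\frac1{\#\mathrm{Aut}\,V}=\sum_{h^0(V)\ge2}\frac{2^{h^0(V)}-2}{\#\mathrm{Aut}\,V}\ge\frac12\sum_{h^0(V)\ge2}\frac{2^{h^0(V)}-1}{\#\mathrm{Aut}\,V}.$$

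In the last sum, count only the sections with $D=0$. Any $Q$ of rank $n-1$ and degree $d$ has $\chi(Q)=g-1>0$, so it has a non-zero section $\tau$. This section lifts to the middle term of an extension exactly when the class lies in the kernel of $\tau^*:\mathrm{Ext}^1(Q,\mathcal O)\to H^1(\mathcal O)$. That kernel has codimension at most $g$. So a proportion at least $2^{-g}$ of the classes have $h^0(V)\ge2$. By Lemma 1.1.2 and Proposition 1.1.3, the last sum is at least
$$2^{-g}\cdot2^{(2n-1)(g-1)}M_{n-1}=2^{-g}M_n/\zeta_C(n).\qquad\square$$

*Proof of Theorem 2.2.2 (b).* By (a) and (3), it suffices to show that $\zeta_{C,r}(s)\ne0$ for every reduction $C$. For $r=1$, this follows from the Euler product for $\zeta_C$. For $r\ge2$, by (2), it suffices to check that
$$\kappa_{r-1}\zeta_C(r)<q^{\sigma-1}-1.$$
Here $\sigma-1\ge3g-2$, and $\sigma-1\ge g+6(g-1)$ if $r\ge3$. There are three cases.

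(i) If $r=2$, the left side is less than $8^{g-1}\le2^{3g-2}-1$.

(ii) If $q\ge3$, it is less than $2\cdot8^{g-1}\le3^{3g-2}-1$.

(iii) If $q=2$ and $r\ge3$, it is at most $2^{g+1}\zeta_C(2)\zeta_C(3)<2^g\cdot48^{g-1}\le2^g\cdot64^{g-1}-1$. $\square$

**2.2.4. An Example in Rank Two.** We end by showing that the half-plane in (a) is best possible for $r=2$.

A non-zero section of a semi-stable bundle of rank two and degree one has $D=0$. An extension $0\to\mathcal O\to V\to Q\to0$, with $Q$ a line bundle of degree one, is unstable exactly when it splits. Indeed, a line subbundle of positive degree must map isomorphically onto $Q$. Since $\dim\mathrm{Ext}^1(Q,\mathcal O)=g$, Lemma 1.1.2 and Proposition 1.1.4 give
$$\gamma_2(1)=(q^g-1)M_1,\qquad\gamma_2(0)=q^{g-1}M_1.$$
For $g=2$ these are the values found in [We1, 3.1.2 and 3.1.3] from Brill–Noether loci.

Thus $\gamma_2(1)/\gamma_2(0)\ge q-1$. As all $\gamma_2(d)$ are non-negative, (3) gives
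$$\tilde P_v(q_v^{-2})\ge(1-q_v^{-4})(1-q_v^{-2})(1+q_v^{-1}-q_v^{-2})=1+q_v^{-1}+O(q_v^{-2}).$$
Since $\sum_vq_v^{-1}=\infty$, the rank two Euler product diverges to zero at $s=2$.
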